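# The circle-invariant Calabi–Yau equation on the Kodaira–Thurston manifold by linear elliptic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tosatti and Weinkove, extending work of Buzano, Fino and Vezzoni, solved the Calabi–Yau equation on the Kodaira–Thurston manifold for circle-invariant volume forms. We give a short proof that needs no a priori estimate for a fully nonlinear equation. A partial Legendre transform makes the equation quasilinear and uniformly elliptic, and the convexity needed to transform back is automatic. We also derive their general estimates for the almost-Kähler potential from one integration by parts and the Sobolev–Poincaré inequality.

## 1. Introduction

Let $M=(\Gamma\backslash\mathrm{Nil}^3)\times S^1$ be the Kodaira–Thurston manifold, with Heisenberg coordinates $x,y,z$ and circle coordinate $t$. Translation in $z$ makes $M$ a circle bundle over the flat three-torus $T$ with coordinates $(x,y,t)$. For $\theta\in[0,2\pi)$ put
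$$
\xi=\cos\theta\,dx-\sin\theta\,dy,\qquad \eta=\sin\theta\,dx+\cos\theta\,dy,\qquad \zeta=dz-x\,dy .
$$
Then $\xi,\eta,dt,\zeta$ is a global coframe and $d\zeta=-\xi\wedge\eta$. We consider the almost-Kähler structures
$$
\omega_\theta=\zeta\wedge\xi+\eta\wedge dt,\qquad J_\theta\zeta=\xi,\qquad J_\theta\eta=dt .
$$

**Theorem 1** (Tosatti–Weinkove [TW2, Theorem 1.2]). *Let $\theta\in[0,2\pi)$, and let $F$ be a smooth function on $M$, invariant under translation in $z$, with $\int_M(e^F-1)\,\omega_\theta^2=0$. There is a unique symplectic form $\tilde\omega$ compatible with $J_\theta$ such that*
$$
[\tilde\omega]=[\omega_\theta],\qquad \tilde\omega^2=e^F\omega_\theta^2 .
$$

### Previous work

Donaldson [D1] proposed the Calabi–Yau equation on symplectic four-manifolds and proved uniqueness. On $M$, torus-invariant data were treated in [TW1, FLSV]. Buzano, Fino and Vezzoni [BFV] proved Theorem 1 when $\cos\theta=0$ or $\tan\theta\in\mathbb Q$, and [TW2] removed this restriction. Related equations are studied in [V, Fu].

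Define the constant vector fields and the operator
$$
X=\cos\theta\,\partial_x-\sin\theta\,\partial_y,\qquad Y=\sin\theta\,\partial_x+\cos\theta\,\partial_y,\qquad D=\partial_Y^2+\partial_t^2+\partial_t
$$
on $T$, and put $f=e^F$. In [BFV] the problem is reduced to
$$
(1+u_{XX})(1+Du)-u_{XY}^2-u_{Xt}^2=f. \tag{1}
$$
The simplest previous proof of Theorem 1 that I know combines [TW2] with [BFV]. It solves (1) by the continuity method, using five successive estimates:

1. an $L^1$ bound, from a Green's function;
2. an $L^\infty$ bound, from Székelyhidi's version [Sz] of the Aleksandrov–Bakelman–Pucci (ABP) estimate;
3. a bound for the Laplacian in terms of the gradient, from a maximum principle computation;
4. a gradient bound, from $W^{2,p}$ theory and interpolation;
5. a $C^{2,\alpha}$ bound, from the Evans–Krylov type theorem of [TWWY].

### What is new

We use none of these estimates. Instead we solve
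$$
f\big(p+v_X(p)X\big)\,(1+v_{XX})+Dv=1,\qquad p\in T, \tag{2}
$$
which is the Legendre transform of (1) in the direction $X$. Whatever $v$ is, the one variable coefficient in (2) lies between $\min f$ and $\max f$. Textbook linear theory and a fixed point argument therefore apply directly. The inequality $1+v_{XX}>0$, which is needed to return to (1), then follows from the maximum principle. It never matters whether the orbits of $X$ are closed, so all $\theta$ are treated alike.

The transform itself is known. Donaldson [D2, §3] used it to relate the analogue of (1), with constant right side and no first-order term, to a free boundary problem for a linear equation. He also obtained monotonicity there from the maximum principle. See [H] for an application to entire solutions, and [GuP] for partial Legendre transforms of other equations. The new point is that, for arbitrary periodic $f$, the transformed equation can be solved with no convexity constraint, and this yields Theorem 1.

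The second theorem of [TW2] concerns general symplectic four-manifolds and is independent of Theorem 1. Section 4 gives a short proof of it as well, again without the ABP estimate.

## 2. Standard tools

Integrals over $T$ are taken with respect to the translation-invariant probability measure. The proof of Theorem 1 uses four classical facts.

**(A) Linear solvability.** Let $k\ge0$ and $0<\beta<1$. Let $P$ be a linear second-order elliptic operator on $T$ with $C^{k,\beta}$ coefficients and no zeroth-order term. Every $g\in C^{k,\beta}$ can be written uniquely as
$$
g=P\psi+c,\qquad \psi\in C^{k+2,\beta},\quad \int\psi=0,\quad c\in\mathbb R .
$$
In these norms, $(\psi,c)$ depends continuously on $g$ and on the coefficients of $P$.

Indeed, by Schauder theory [GT, Chapter 6], the map $(\psi,c)\mapsto P\psi+c$ is Fredholm of index zero. If $P\psi+c=0$, evaluation at a maximum and a minimum of $\psi$ gives $c=0$, and the strong maximum principle gives $\psi=0$. So the map is an isomorphism, and its inverse depends continuously on $P$.

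**(B) The De Giorgi–Nash estimate** [GT, Theorem 8.24]. Let $w\in H^1(T)$ be a weak solution of
$$
\operatorname{div}(A\nabla w)+b\cdot\nabla w=\operatorname{div}G,
$$
where $A$ is symmetric, $\Lambda^{-1}\le A\le\Lambda$ and $|b|\le\Lambda$. Then
$$
\|w\|_{C^\alpha}\le C\big(\|w\|_{L^2}+\|G\|_{L^\infty}\big),
$$
with $\alpha\in(0,1)$ and $C$ depending only on $\Lambda$ and $T$.

**(C) The strong maximum principle** [GT, §3.2]. A nonnegative smooth solution of a homogeneous linear second-order elliptic equation on $T$ with smooth coefficients is either positive or identically zero. This form requires no sign condition on the zeroth-order coefficient.

**(D) Schauder's fixed point theorem** [GT, Theorem 11.1]. A continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.

## 3. Proof of Theorem 1

The hypotheses say that $f=e^F$ is a smooth positive function on $T$ with $\int f=1$. Fix $\Lambda\geq 1$ with $\Lambda^{-1}\le f\le\Lambda$.

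### Step 1. Solving (2) up to a constant

Given a Hölder continuous function $\phi$ on $T$, set $a(p)=f(p+\phi(p)X)$. By (A), applied to $a\partial_X^2+D$, there are a unique function $v$ of mean zero and a unique constant $c$ with
$$
a(1+v_{XX})+Dv=c. \tag{3}
$$
Define $S\phi=v_X$.

The function $w=v_X$ is $C^1$ and has mean zero. Differentiating (3) in the sense of distributions gives
$$
(aw_X)_X+w_{YY}+w_{tt}+w_t=-\partial_Xa. \tag{4}
$$
Test (4) with $w$. Since $\int ww_t=0$, we get
$$
\int\big(aw_X^2+w_Y^2+w_t^2\big)=-\int aw_X .
$$
Hence $\|\nabla w\|_{L^2}\le\Lambda^2$, and the Poincaré inequality bounds $\|w\|_{L^2}$. Applying (B) to (4), with $G=-aX$, gives
$$
\|S\phi\|_{C^\alpha}\le R,
$$
where $\alpha$ and $R$ **do not depend on $\phi$**.

Thus $S$ maps $K=\{\phi:\|\phi\|_{C^\alpha}\le R\}$ into itself. Put $\beta=\alpha/2$. The set $K$ is convex and compact in $C^\beta$. Since $f$ is smooth, the map $\phi\mapsto a$ is continuous on $C^\beta$, and by (A) so is $S$. By (D) there is $\phi\in K$ with $\phi=v_X$.

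The corresponding $v$ is smooth. Indeed, if $\phi\in C^{k,\beta}$, then $a\in C^{k,\beta}$, so $v\in C^{k+2,\beta}$ by (A), and therefore $\phi=v_X\in C^{k+1,\beta}$.

We have found a smooth solution of (3) with
$$
a=f\circ\Phi,\qquad \Phi(p)=p+v_X(p)X .
$$

### Step 2. Convexity is automatic

Let $h=1+v_{XX}$, so that $\int h=1$. We claim that $h>0$. Differentiating (3) twice along $X$ gives
$$
(ah)_{XX}+Dh=0. \tag{5}
$$
Equivalently, $\int h\,P\psi=0$ for all smooth $\psi$, where $P=a\partial_X^2+\partial_Y^2+\partial_t^2-\partial_t$.

Let $g\ge0$ be smooth, and use (A) to write $g=P\psi+c'$. At a maximum point of $\psi$ we have $P\psi\le0$, so $c'\ge0$. Hence
$$
\int gh=c'\int h\ge0 .
$$
Since $g\geq0$ was arbitrary, $h\ge0$. Now (C), applied to (5), gives $h>0$. (This is the usual argument for positivity of the invariant density of a diffusion.)

Lift $\Phi$ to $\mathbb R^3$. It maps each line parallel to $X$ into itself, with derivative $h>0$ and bounded displacement, so it is bijective. Its Jacobian determinant is $h$, and it commutes with the lattice translations. Hence $\Phi$ is a diffeomorphism of $T$. Integrating (3) and changing variables gives
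$$
c=\int(f\circ\Phi)\,h=\int f=1 .
$$
So $v$ solves (2); that is, $1-Dv=ah$.

### Step 3. Transforming back

Define $u\in C^\infty(T)$ by
$$
u\circ\Phi=-v-\tfrac12v_X^2 .
$$
In this step $i,j\in\{X,Y,t\}$. Derivatives of $u$ are evaluated at $\Phi(p)$, while $a$, $h$ and derivatives of $v$ are evaluated at $p$. The chain rule gives
$$
u_i+u_Xv_{Xi}=-v_i-v_Xv_{Xi}.
$$
Taking $i=X$ and dividing by $h$ gives $u_X=-v_X$. It follows that $u_i=-v_i$ for every $i$. Differentiating again,
$$
u_{ij}+u_{iX}v_{Xj}=-v_{ij}.
$$
Taking $j=X$ gives $hu_{iX}=-v_{iX}$. Taking $j=i$ then gives $u_{ii}=-v_{ii}+hu_{iX}^2$. Therefore
$$
1+u_{XX}=\frac1h>0
$$
and
$$
1+Du=1-Dv+h\big(u_{XY}^2+u_{Xt}^2\big)=h\big(a+u_{XY}^2+u_{Xt}^2\big).
$$
Multiply these two identities. Since $a(p)=f(\Phi(p))$, the result is (1) at the point $\Phi(p)$. Thus $u$ solves (1) on $T$.

### Step 4. The symplectic form

Following [BFV], pull $u$ back to $M$ and put
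$$
\tilde\omega=\omega_\theta+d\big(-u_X\,\zeta+u_Y\,dt-(u_t+u)\,\eta\big).
$$
This form is closed and cohomologous to $\omega_\theta$. Using $d\zeta=-\xi\wedge\eta$, we find
$$
\begin{aligned}
\tilde\omega={}&(1+u_{XX})\,\zeta\wedge\xi+(1+Du)\,\eta\wedge dt\\
&+u_{XY}\,(\zeta\wedge\eta+\xi\wedge dt)+u_{Xt}\,(\zeta\wedge dt-\xi\wedge\eta).
\end{aligned}
$$
Each of the four terms is $J_\theta$-invariant. Squaring and using (1) gives $\tilde\omega^2=f\omega_\theta^2$. The Hermitian $2\times2$ matrix of $\tilde\omega$ thus has determinant $f>0$ and a diagonal entry $1+u_{XX}>0$. It is therefore positive definite, so $\tilde\omega$ is compatible with $J_\theta$.

### Step 5. Uniqueness

We recall the argument of [D1]. Let $\omega_1,\omega_2$ be two solutions, not assumed invariant. The real $(1,1)$-form $\rho=\omega_1-\omega_2$ satisfies $\rho\wedge(\omega_1+\omega_2)=0$. At each point its eigenvalues relative to the positive form $\omega_1+\omega_2$ are therefore $\kappa$ and $-\kappa$ for some real $\kappa$. Hence
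$$
\rho^2=-\kappa^2(\omega_1+\omega_2)^2 .
$$
Since $\rho$ is exact, $\int_M\rho^2=0$. So $\kappa\equiv0$ and $\omega_1=\omega_2$. ∎

## 4. The almost-Kähler potential on a general four-manifold

Now let $(M,\omega)$ be any closed connected symplectic four-manifold, and let $J$ be an almost complex structure tamed by $\omega$. Let $\tilde\omega$ be a $J$-compatible symplectic form with $[\tilde\omega]=[\omega]$ and $\tilde\omega^2=e^F\omega^2$. Its almost-Kähler potential $\varphi$ [W, TWY] is defined by
$$
\tilde\omega^2=\tilde\omega\wedge\big(\omega+\tfrac12\,dJd\varphi\big),\qquad \sup_M\varphi=0. \tag{6}
$$
The sign convention is that $d\varphi\wedge Jd\varphi$ is a nonnegative $(1,1)$-form. Below, $C$ and $\delta$ denote positive constants depending only on $M,\omega,J$ and $\sup|F|$.

**Theorem 2** ([TW2, Theorem 1.3]). *For every increasing function $\mathcal F:\mathbb R\to[0,\infty)$,*
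$$
\mathcal F\big(\|\varphi\|_{L^\infty}-1\big)\le C\int_M\mathcal F(-\varphi)\,\omega^2. \tag{7}
$$
*For every $q\ge3/2$ and every $\lambda>0$,*
$$
\|\varphi\|_{L^\infty}\le C_q\Big(\int_{\{\varphi\ge-\lambda\}}\omega^2\Big)^{-q}+\lambda, \tag{8}
$$
*where $C_q$ depends also on $q$.*

By [W, TWY], a bound on $\|\varphi\|_{L^\infty}$ implies $C^\infty$ bounds on $\tilde\omega$. So, as in [TW2], the a priori estimates conjectured in [D1] would follow from a bound on $\int_M\mathcal F(-\varphi)\,\omega^2$ for a single $\mathcal F$ tending to $+\infty$.

In [TW2], (7) is proved by an ABP argument due to Székelyhidi. Then (8) follows from a separate integral argument, using the truncations $\psi_s$ below and the Sobolev–Poincaré inequality. It is stated there for $q>3/2$, although the endpoint is implicit in the proof. An approach to the $L^\infty$ estimate through auxiliary Monge–Ampère equations appears in [GP].

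We use the same truncations, but keep the term $\psi_s\,\tilde\omega\wedge\omega$, which [TW2] discards. This yields one inequality, (9), that implies both estimates. Unlike the ABP argument, ours is specific to dimension four, the setting of the theorem.

*Proof.* Let $\mu$ be the probability measure proportional to $\omega^2$. For $s>0$ put
$$
\psi_s=(s+\min\varphi-\varphi)_+,\qquad V(s)=\mu\{\psi_s>0\},\qquad I(s)=\int\psi_s\,d\mu=\int_0^sV(r)\,dr .
$$
The function $V$ is positive and nondecreasing.

**The basic inequality.** Multiply (6) by the Lipschitz function $\psi=\psi_s$ and integrate by parts. Since $d\tilde\omega=0$,
$$
\int_M\psi\,\tilde\omega^2=\int_M\Big(\psi\,\tilde\omega\wedge\omega+\tfrac12\,\tilde\omega\wedge d\psi\wedge Jd\psi\Big).
$$
Use the fixed metric defined by the positive form $\omega^{1,1}$, with volume form $\mathrm{vol}$. Let $0<\kappa_1\le\kappa_2$ be the eigenvalues of $\tilde\omega$ relative to $\omega^{1,1}$. Then
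$$
\tilde\omega\wedge\omega=(\kappa_1+\kappa_2)\,\mathrm{vol},\qquad \tilde\omega\wedge d\psi\wedge Jd\psi\ge\kappa_1|d\psi|^2\,\mathrm{vol}.
$$
Moreover,
$$
\kappa_2\psi+\tfrac12\kappa_1|d\psi|^2\ge\sqrt{2\kappa_1\kappa_2}\;\psi^{1/2}|d\psi| .
$$
The equation $\tilde\omega^2=e^F\omega^2$ bounds $\kappa_1\kappa_2$ below by a positive constant and gives $\int_M\psi\,\tilde\omega^2\le CI(s)$. Hence
$$
\int\big|d(\psi_s^{3/2})\big|\,d\mu\le CI(s).
$$
On a closed connected four-manifold we have the Sobolev–Poincaré inequality $\|g-\int g\,d\mu\|_{L^{4/3}}\le C\|dg\|_{L^1}$. It gives
$$
\big\|\psi_s^{3/2}-m_s\big\|_{L^{4/3}(\mu)}\le CI(s),\qquad m_s=\int\psi_s^{3/2}\,d\mu. \tag{9}
$$

**Proof of (7).** For $s\le1$ we have $\psi_s\le1$, so $m_s\le I(s)$. Then (9) gives $\int\psi_s^2\,d\mu\le CI(s)^{4/3}$. By the Cauchy–Schwarz inequality,
$$
I(s)^2\le V(s)\int\psi_s^2\,d\mu\le C\,V(s)\,I(s)^{4/3}.
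$$
Since $I$ is Lipschitz with $I'=V$ almost everywhere, this says that $(I^{1/3})'\ge 1/(3C)$ almost everywhere on $(0,1)$. Integrating, we obtain
$$
V(1)\ge I(1)\ge\delta .
$$
Thus $-\varphi>\|\varphi\|_{L^\infty}-1$ on a set of $\mu$-measure at least $\delta$. This proves (7).

**Proof of (8).** Put $s=\|\varphi\|_{L^\infty}-\lambda$ and $\gamma=\mu\{\varphi\ge-\lambda\}$. Since $0<\gamma\le1$, it suffices to show that $s\le C\gamma^{-3/2}$, and we may assume $s\ge1$.

The function $\psi_s$ vanishes on $\{\varphi\ge-\lambda\}$. Jensen's inequality and (9) therefore give
$$
\gamma^{3/4}I(s)^{3/2}\le\gamma^{3/4}m_s\le CI(s),
$$
so $I(s)\le C\gamma^{-3/2}$. Since $V$ is nondecreasing, $I(s)\ge sI(1)\ge\delta s$. This proves (8). ∎
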